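\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{breaklinks=true}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness of ancient ovals via arrival times]{On uniqueness of ancient ovals via arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du-Haslhofer that an $\SO(k)\times\SO(n+1-k)$-symmetric ancient oval with $k$ long directions is unique up to scaling and space-time translation. The main step is an elementary maximum principle, which shows that the difference of two arrival times cannot concentrate near the axis of the asymptotic cylinder. This reduces the problem to the Liouville theorem for the heat equation. The proof needs no sharp asymptotics, no analysis of the tips and no energy estimates, and it includes the case $k=1$ of Angenent-Daskalopoulos-Sesum.
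\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ancient ovals are the mean curvature flows $M_t=\partial K_t\subset\R^{n+1}$ that are compact, noncollapsed, defined for all $t\ll0$, and not self-similar. Here noncollapsed means $\alpha$-noncollapsed for some $\alpha>0$: we have $H>0$, and for each $p\in M_t$ both $K_t$ and the closure of its complement contain a ball of radius $\alpha/H(p)$ tangent at $p$, see \cite{Andrews,HK}. Throughout, $n\geq2$.\footnote{For $n=1$ there are no ancient ovals, since there is no cylinder to blow down to. See the proof of Lemma \ref{lem_blowdown}, with \cite{GH} in place of \cite{Huisken_convex}.} The first examples are due to White \cite{White}. For each $1\leq k\leq n-1$, Haslhofer-Hershkovits \cite{HH} constructed an $\mathrm{O}(k)\times\mathrm{O}(n+1-k)$-symmetric ancient oval whose tangent flow at $-\infty$ is
\begin{equation}\label{eq_tangent}
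\lim_{\lambda\to\infty}\lambda^{-1}M_{\lambda^2t}=\R^k\times S^{n-k}\big(\sqrt{2(n-k)|t|}\big).
\end{equation}

The classification of ovals matters because they are among the candidates for blowup limits of mean-convex flows. Angenent-Daskalopoulos-Sesum \cite{ADS1,ADS2} established uniqueness in the uniformly two-convex case, which corresponds to $k=1$, and conjectured uniqueness within each symmetry class. Du-Haslhofer \cite{DH} proved this conjecture:

\begin{theorem}[uniqueness]\label{thm_uniqueness}
Let $1\leq k\leq n-1$. Any two $\SO(k)\times\SO(n+1-k)$-symmetric ancient ovals satisfying \eqref{eq_tangent} agree after a time-shift, a parabolic dilation and, if $k=1$, a translation along the axis.
\end{theorem}

As in \cite{DH}, condition \eqref{eq_tangent} only fixes which of the two factors contains the long directions. By Lemma \ref{lem_blowdown} (blowdown), every symmetric oval satisfies it, possibly after interchanging the factors. Hence:

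\begin{corollary}[classification]\label{cor_classification}
For $1\leq k\leq n$, every $\SO(k)\times\SO(n+1-k)$-symmetric ancient oval is, up to rigid motion, time-shift and parabolic dilation, one of the ovals from \cite{HH}.
\end{corollary}

The proof in \cite{DH}, which follows the strategy of \cite{ADS1,ADS2}, has three stages:
\begin{itemize}
\item sharp asymptotics in the parabolic, intermediate and tip regions, obtained from spectral analysis, shrinker barriers and the classification of Brendle-Choi \cite{BC1,BC2};
\item a priori estimates, notably concavity of the squared profile function;
\item weighted energy estimates in the cylindrical and tip regions, coupled to an ODE for the neutral mode.
\end{itemize}
This method was extended to less symmetric ovals in \cite{CDDHS,CDZhu,CDZhao}. A different proof is contained in the classification of all ancient asymptotically cylindrical flows by Bamler-Lai \cite{BL1,BL2}. It uses asymptotic expansions to high order, a stability estimate for the bowl soliton, and an induction over thresholds. Choi-Haslhofer \cite{CH} found short proofs of parts of that classification. In particular, they show that slow convergence to the cylinder forces a flow to be an oval, but they do not compare two ovals.

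We prove Theorem \ref{thm_uniqueness} without any of these tools. Our only inputs are the curvature estimate and the structure theorem for noncollapsed flows \cite{HK}, Huisken's convergence theorem and monotonicity formula \cite{Huisken_convex,Huisken_monotonicity}, and interior estimates for linear parabolic equations. The sharp asymptotics and the ovals with reduced symmetry are separate results of \cite{DH}, which we neither use nor reprove.

We describe an oval by its \emph{arrival function} $f:\R^{n+1}\to\R$, the negative of the arrival time, which is defined by
\begin{equation}
K_t=\{f\leq -t\}.
\end{equation}
Let $\F_\alpha$ be the set of arrival functions of $\alpha$-noncollapsed ancient ovals. Write $x=(x',x'')\in\R^k\times\R^{n+1-k}$, and identify $\R^k$ with the axis $\{x''=0\}$. The shrinking cylinder in \eqref{eq_tangent} has the arrival function
\begin{equation}
f_\infty(x)=\frac{|x''|^2}{2(n-k)}.
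\end{equation}
We will deduce uniqueness from the following statement, in which no $\SO(k)$-symmetry is assumed.

\begin{theorem}[rigidity]\label{thm_rigidity}
Let $1\leq k\leq n-1$ and $\alpha>0$, and let $Z\subseteq\R^k$ be a set on which no nonzero polynomial of degree at most two vanishes identically. Then there is a $\delta>0$ such that the following holds. If $f,g\in\F_\alpha$ are $\SO(n+1-k)$-invariant, agree on $Z$, and satisfy
\begin{equation}\label{eq_close}
|f-f_\infty|+|g-f_\infty|\leq\delta\max(1,|x|)^2\quad\text{on }\R^{n+1},
\end{equation}
then $f=g$.
\end{theorem}

The argument is organized as follows. In Section \ref{sec_arrival}, we restate the general theory in terms of arrival functions: they have bounded Hessian, and for symmetric ovals $f=f_\infty+o(|x|^2)$ at infinity.

In Section \ref{sec_rigidity}, we prove Theorem \ref{thm_rigidity}. If it failed, we could rescale counterexamples at the scale where $|f-g|/\max(1,|x|)^{5/2}$ is maximal, and normalize the difference. Away from the axis the normalized differences converge to an ancient solution of the heat equation. Its growth is less than cubic, so it is a quadratic polynomial, and this polynomial has to vanish. The whole difficulty is that the maximum might be attained ever closer to the axis, which is where the tips are in this picture.

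We exclude this by a comparison estimate. Roughly, it says that for any test function $\psi$ the function $f-g-\psi$ obeys the maximum principle, up to an error $C\|\psi\|_{C^2}\sup|Df|$. The reason is that replacing $K_t$ by its inner parallel set at distance $r$ increases the mean curvature by at least $rH^2/n$, and this gain absorbs the error caused by $\psi$, however large $H$ is. Since $|Df|=1/H$ is small near the axis, the estimate prevents concentration there, whatever the shape of the tips.

In Section \ref{sec_uniqueness}, we take $Z=\{0\}\cup S^{k-1}$ and use the intermediate value theorem to normalize two symmetric ovals so that Theorem \ref{thm_rigidity} applies.

Several ideas come from earlier work. The level set formulation is from \cite{CGG,ES}, entire arrival functions and their blowdowns were studied by Wang \cite{Wang}, and the Hessian bound is the one used by Colding-Minicozzi \cite{CM}. Removing the unstable and neutral modes by time-shift and dilation goes back to \cite{ADS2}. Theorem \ref{thm_rigidity} is a relative of the spectral uniqueness theorems of \cite{CDDHS,CDZhu}, and Proposition \ref{prop_difference} below plays the role of the Harnack-type estimate for differences in \cite{BL2}. The comparison estimate combines doubling of variables \cite{CIL} with taking suprema over balls, as in Caffarelli's work on free boundaries \cite{Caffarelli}. The scaling argument is modeled on Simon \cite{Simon_Schauder}, and pairing a blowup with a non-concentration estimate along the axis is familiar from his work on cylindrical tangent cones \cite{Simon_cylindrical}.

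\section{Arrival functions}\label{sec_arrival}

This section collects what we need from the general theory. Let $M_t=\partial K_t$ be an ancient compact $\alpha$-noncollapsed flow in $\R^{n+1}$, considered on its maximal time interval. We use the following three facts.

\begin{enumerate}[(F1)]
\item The domains $K_t$ are convex and their union is $\R^{n+1}$ \cite[Theorem 1.14]{HK}. They are strictly convex by the strong maximum principle, and so they shrink to a round point in finite time \cite{Huisken_convex}.
\item For every $\ell\geq0$ we have $|\nabla^\ell A|\leq C(n,\alpha,\ell)H^{\ell+1}$ at all points and times \cite[Theorem 1.8]{HK}.
\item Every sequence $\lambda_i\to\infty$ has a subsequence along which the flows $\lambda_i^{-1}K_{\lambda_i^2t}$ converge locally smoothly for $t<0$. The limit is either a static halfspace with the origin on its boundary, or
\begin{equation}\label{eq_limit_cyl}
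\big\{x:\operatorname{dist}(x,V)^2\leq 2(n-\dim V)|t|\big\},
\end{equation}
where $V$ is a linear subspace with $0\leq\dim V\leq n-1$. See \cite[Theorem 1.14]{HK} and \cite{Huisken_monotonicity}.
\end{enumerate}

By (F1), the arrival function $f$ of an oval is defined and continuous on $\R^{n+1}$, and has a strict global minimum at the extinction point. Everywhere else it is smooth with $Df=\nu/H\neq0$, where $\nu$ is the outward unit normal of the level set, and it satisfies
\begin{equation}\label{eq_level}
\Delta f-D^2f(\nu,\nu)=1.
\end{equation}
Here $D$ is the Euclidean derivative, and $|D^2f|$ will denote the operator norm. The class $\F_\alpha$ is preserved by translations, by adding constants, and by the dilations $f\mapsto f_\lambda:=\lambda^{-2}f(\lambda\,\cdot)$.

\begin{lemma}[derivative estimates]\label{lem_derivative}
There is a constant $\Lambda=\Lambda(n,\alpha)\geq1$ such that every $f\in\F_\alpha$ is of class $C^{1,1}$ with
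\begin{equation}\label{eq_hessian}
|D^2f|\leq\Lambda.
\end{equation}
Moreover, if $f_i\in\F_\alpha$ converge locally uniformly to $f_\infty$, then they converge in $C^1_{\mathrm{loc}}(\R^{n+1})$ and in $C^\infty_{\mathrm{loc}}(\{x''\neq0\})$.
\end{lemma}

\begin{proof}
Let $v,v'$ be tangent to a level set. Differentiating $Df=\nu/H$, and noting that a derivative in direction $\nu$ is $-H^{-1}\partial_t$ along the flow, we get
\begin{gather*}
D^2f(v,v')=\frac{A(v,v')}{H},\qquad D^2f(v,\nu)=-\frac{\nabla_vH}{H^2},\\
D^2f(\nu,\nu)=\frac{\partial_tH}{H^3}=\frac{\Delta_{M_t}H+|A|^2H}{H^3}.
\end{gather*}
So (F2) gives \eqref{eq_hessian} away from the extinction point, and hence $Df$ extends across that point as a $\Lambda$-Lipschitz function. Differentiating further, (F2) gives in the same way $|D^\ell f|\leq C(n,\alpha,\ell)|Df|^{2-\ell}$ for $\ell\geq3$. Since $Df_\infty\neq0$ on $\{x''\neq0\}$, the convergence statements follow from the Arzel\`a-Ascoli theorem.
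\end{proof}

\begin{lemma}[blowdown]\label{lem_blowdown}
Let $M_t$ be an $\SO(k)\times\SO(n+1-k)$-symmetric ancient oval, where $1\leq k\leq n$. Possibly after interchanging the two factors, we have $k\leq n-1$, the tangent flow at $-\infty$ is \eqref{eq_tangent}, and
\begin{equation}\label{eq_blowdown}
f(x)=f_\infty(x)+o(|x|^2)\quad\text{as }|x|\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The extinction point is fixed by the symmetry group, so we may assume that the flow becomes extinct at the origin at time $0$. Then $0\leq f_\lambda\leq\frac{\Lambda}{2}|x|^2$ by \eqref{eq_hessian}, and the family $\{f_\lambda\}$ is precompact in $C^1_{\mathrm{loc}}$. The sets $\lambda^{-1}K_{-\lambda^2}=\{f_\lambda\leq1\}$ contain a fixed ball around the origin, so no limit in (F3) is a halfspace. If $V=\{0\}$ occurred in \eqref{eq_limit_cyl}, then Huisken's monotone quantity centered at the space-time origin would have the same limit for $t\to-\infty$ as for $t\to0$, and the flow would be self-similar \cite{Huisken_monotonicity}.

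Thus $V$ is a nonzero proper invariant subspace, which means that it is one of the two factors of $\R^k\times\R^{n+1-k}$. The corresponding limit of $f_{\lambda_i}$ is $\operatorname{dist}(\cdot,V)^2/(2(n-\dim V))$, as one reads off from the sublevel sets. So $f_\lambda$ has at most two limit points as $\lambda\to\infty$. The set of limit points of a continuous precompact path is connected, hence there is only one. After interchanging the factors if necessary, we have $V=\R^k$ and $f_\lambda\to f_\infty$. Uniform convergence on the unit sphere is \eqref{eq_blowdown}.
\end{proof}

\section{Rigidity}\label{sec_rigidity}

We now work towards Theorem \ref{thm_rigidity} (rigidity). We fix $\alpha>0$ and $1\leq k\leq n-1$, and let $\Lambda$ be the constant from Lemma \ref{lem_derivative} (derivative estimates).

\subsection{A comparison estimate}

The following is our main estimate. It requires neither symmetry nor closeness to a cylinder.

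\begin{proposition}[comparison estimate]\label{prop_comparison}
Let $f,g\in\F_\alpha$ and $\psi\in C^2(\R^{n+1})$, and let $\Omega\subset\R^{n+1}$ be a bounded domain. Suppose that $r,P>0$ are such that $|Df|\leq P$ on the closed $r$-neighborhood of $\overline\Omega$, and
\begin{equation}\label{eq_r_large}
4n\Lambda|D\psi|+n^2P|D^2\psi|<r\quad\text{in }\Omega.
\end{equation}
Then
\begin{equation}\label{eq_comparison}
\max_{\overline\Omega}\,(f-g-\psi)\leq\max_{\partial\Omega}\,(f-g-\psi)+Pr.
\end{equation}
\end{proposition}

\begin{proof}
Let $(x,y)$ be a maximum point of
\begin{equation*}
\Phi(x,y)=f(y)-g(x)-\psi(x)\quad\text{on }\{x\in\overline\Omega,\ |y-x|\leq r\}.
\end{equation*}
For every $z\in\overline\Omega$ we have
\begin{equation*}
(f-g-\psi)(z)=\Phi(z,z)\leq\Phi(x,y)\leq(f-g-\psi)(x)+Pr,
\end{equation*}
so it suffices to show that $x\in\partial\Omega$. Assume instead that $x\in\Omega$.

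The point $y$ maximizes $f$ on $\overline{B}_r(x)$, and the only critical point of $f$ is its strict global minimum. Therefore
\begin{equation*}
y=x+re,\qquad Df(y)=pe,\qquad\text{with }|e|=1\text{ and }0<p\leq P.
\end{equation*}
The level set of $f$ through $y$ has mean curvature $1/p$ at $y$, and it is touched there from the inside by $\overline B_r(x)$. Hence $p\geq r/n$.

Translating $x$ and $y$ together, we obtain $Dg(x)=pe-D\psi(x)$. By \eqref{eq_r_large} we have $|D\psi(x)|<r/n\leq p$. So $Dg(x)\neq0$, the function $g$ is smooth near $x$, and $\nu=Dg(x)/|Dg(x)|$ satisfies $|\nu-e|\leq2|D\psi(x)|/p$. Let $e_1,\ldots,e_n$ be an orthonormal basis of $e^\perp$. Equation \eqref{eq_level} for $f$ at $y$ says that
\begin{equation}\label{eq_trace_f}
\sum_{j=1}^nD^2f(y)(e_j,e_j)=1,
\end{equation}
while \eqref{eq_level} for $g$ at $x$ and the Hessian bound \eqref{eq_hessian} give
\begin{equation}\label{eq_trace_g}
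\sum_{j=1}^nD^2g(x)(e_j,e_j)=1+D^2g(x)(\nu-e,\nu+e)\leq1+\frac{4\Lambda|D\psi(x)|}{p}.
\end{equation}

Now set $\sigma=1/(np)$, and move the two points along the curves
\begin{equation*}
x_j(s)=x+se_j,\qquad y_j(s)=x_j(s)+r\big(\cos(\sigma s)\,e+\sin(\sigma s)\,e_j\big).
\end{equation*}
They stay at distance $r$ from each other, and we have $y_j'(0)=(1+r\sigma)e_j$ and $y_j''(0)=-r\sigma^2e$. Since $\Phi(x_j(s),y_j(s))$ has a local maximum at $s=0$,
\begin{equation*}
(1+r\sigma)^2D^2f(y)(e_j,e_j)-pr\sigma^2\leq D^2g(x)(e_j,e_j)+D^2\psi(x)(e_j,e_j).
\end{equation*}
Summing over $j$, and inserting \eqref{eq_trace_f}, \eqref{eq_trace_g} and $np\sigma=1$, we find
\begin{equation*}
1+r\sigma\leq(1+r\sigma)^2-r\sigma\leq1+\frac{4\Lambda|D\psi(x)|}{p}+n|D^2\psi(x)|.
\end{equation*}
That is, $r\leq4n\Lambda|D\psi(x)|+n^2p|D^2\psi(x)|$, which contradicts \eqref{eq_r_large}.
\end{proof}

\subsection{Limits of differences}

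Next we linearize at the cylinder. The point of the following proposition is that the convergence holds across the axis.

\begin{proposition}[limits of differences]\label{prop_difference}
Let $f_i,g_i\in\F_\alpha$ be $\SO(n+1-k)$-invariant and converge locally uniformly to $f_\infty$. Suppose that $0<\eps_i\to0$, and that $w_i=(f_i-g_i)/\eps_i$ satisfies
\begin{equation}\label{eq_growth}
|w_i(x)|\leq\max(1,|x|)^{5/2}\quad\text{on }\R^{n+1}.
\end{equation}
Then a subsequence of $w_i$ converges locally uniformly on $\R^{n+1}$ to
\begin{equation}\label{eq_w}
w(x)=q(x')-(\Delta q)f_\infty(x),
\end{equation}
where $q$ is a polynomial on $\R^k$ of degree at most two.
\end{proposition}

\begin{proof}
We first treat the region where the flows are graphs over the cylinder.

\begin{claim}[convergence away from the axis]\label{claim_away}
A subsequence of $w_i$ converges locally uniformly on $\{x''\neq0\}$ to a function of the form \eqref{eq_w}.
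\end{claim}

\begin{proof}[Proof of Claim \ref{claim_away}]
Fix a unit vector $\omega\in\R^{n+1-k}$. By Lemma \ref{lem_derivative} (derivative estimates) and the implicit function theorem, the equations
\begin{equation*}
f_i(x',U_i\omega)=-t=g_i(x',V_i\omega)
\end{equation*}
define profile functions $U_i(x',t)$ and $V_i(x',t)$ on domains exhausting $\R^k\times(-\infty,0)$, and these converge locally smoothly to $\sqrt{2(n-k)|t|}$. By the rotational symmetry, both solve
\begin{equation*}
U_t=\Delta U-\frac{D^2U(DU,DU)}{1+|DU|^2}-\frac{n-k}{U}.
\end{equation*}
Subtracting, we see that $V_i-U_i$ solves a homogeneous linear parabolic equation, whose coefficients converge locally smoothly to those of
\begin{equation}\label{eq_linearized}
v_t=\Delta v+\frac{v}{2|t|}.
\end{equation}
Consider $h_i(x',t)=w_i(x',V_i(x',t)\omega)$. We have
\begin{equation*}
\eps_ih_i=f_i(x',V_i\omega)-f_i(x',U_i\omega)=c_i\cdot(V_i-U_i),
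\end{equation*}
where $c_i(x',t)$ is the average of $\partial_sf_i(x',s\omega)$ over $s$ between $U_i$ and $V_i$. The functions $c_i$ converge locally smoothly to $\sqrt{2|t|/(n-k)}$, and multiplication by $|t|^{1/2}$ turns \eqref{eq_linearized} into the heat equation. Hence $h_i$ solves a homogeneous linear parabolic equation whose coefficients converge locally smoothly to those of the heat equation. By \eqref{eq_growth} and interior Schauder estimates, a subsequence converges locally smoothly to a function $h$ on $\R^k\times(-\infty,0)$ with
\begin{equation*}
h_t=\Delta h,\qquad |h(x',t)|\leq C\big(1+|x'|+|t|^{1/2}\big)^{5/2}.
\end{equation*}
Letting $R\to\infty$ in the interior estimate
\begin{equation*}
|D^3h(x',t)|\leq CR^{-3}\sup_{B_R(x')\times[t-R^2,t]}|h|,
\end{equation*}
we obtain $D^3h=0$. Then $h_t=\Delta h$ does not depend on $x'$, and $h_{tt}=\Delta h_t=0$. So $h=q(x')+t\Delta q$ for a polynomial $q$ of degree at most two. Finally, on any compact subset of $\{x''\neq0\}$ the symmetry gives $w_i(x)=h_i(x',-g_i(x))$ for large $i$, and this converges uniformly to $h(x',-f_\infty(x))=w(x)$.
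\end{proof}

We pass to this subsequence. The limit $w$ is a polynomial on all of $\R^{n+1}$, so it can serve as a test function near the axis. Fix $R<\infty$ and let $Q=\{|x'|\leq R+1,\ |x''|\leq1\}$. By \eqref{eq_growth} there is an $L<\infty$ with $|w_i-w|\leq L$ on $Q$ for all $i$. For $z'\in\R^k$ with $|z'|\leq R$, consider
\begin{equation*}
\phi(x)=w(x)+L|x'-z'|^2,
\end{equation*}
and choose $C_0<\infty$, independent of $z'$, such that $4n\Lambda|D\phi|+n^2|D^2\phi|<C_0$ on $Q$. Given $\theta\in(0,\frac12)$, we apply Proposition \ref{prop_comparison} (comparison estimate) to $f_i$ and $g_i$ with
\begin{equation*}
\Omega=\{|x'-z'|<1,\ |x''|<\theta\},\quad \psi=\eps_i\phi,\quad r=C_0\eps_i,\quad P=2\theta.
\end{equation*}
Condition \eqref{eq_r_large} holds because $P<1$. The bound $|Df_i|\leq P$ on the $r$-neighborhood of $\overline\Omega$ holds for large $i$, uniformly in $z'$, because $r\to0$, $|Df_\infty|\leq|x''|$ and $f_i\to f_\infty$ in $C^1_{\mathrm{loc}}$. Dividing \eqref{eq_comparison} by $\eps_i$ gives
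\begin{equation*}
\max_{\overline\Omega}\,(w_i-\phi)\leq\max_{\partial\Omega}\,(w_i-\phi)+2C_0\theta.
\end{equation*}
On the part of $\partial\Omega$ where $|x'-z'|=1$ we have $w_i-\phi\leq0$ by the choice of $L$. On the remaining part we have
\begin{equation*}
w_i-\phi\leq\eta_i:=\max_{Q\cap\{|x''|=\theta\}}|w_i-w|,
\end{equation*}
and $\eta_i\to0$ by Claim \ref{claim_away}. Since $\phi=w$ where $x'=z'$, and since $z'$ was arbitrary, it follows that
\begin{equation*}
w_i-w\leq\eta_i+2C_0\theta\quad\text{on }\{|x'|\leq R,\ |x''|\leq\theta\}
\end{equation*}
for large $i$. Exchanging $f_i$ and $g_i$ gives a bound of the same form for $w-w_i$. As $C_0$ does not depend on $\theta$, and $w_i\to w$ uniformly on $\{|x'|\leq R,\ \theta\leq|x''|\leq R\}$ by Claim \ref{claim_away}, letting $i\to\infty$ and then $\theta\to0$ completes the proof.
\end{proof}

\subsection{The scaling argument}

It remains to choose the scale at which to linearize.

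\begin{proof}[Proof of Theorem \ref{thm_rigidity}]
If no $\delta$ works, there are $\SO(n+1-k)$-invariant functions $F_i\neq G_i$ in $\F_\alpha$ that agree on $Z$ and satisfy \eqref{eq_close} with $\delta=1/i$. The quotient
\begin{equation*}
\frac{|F_i(x)-G_i(x)|}{\max(1,|x|)^{5/2}}
\end{equation*}
tends to zero as $|x|\to\infty$, so it attains a positive maximum at some point $x_i$. Set $R_i=\max(1,|x_i|)$ and
\begin{equation*}
f_i=R_i^{-2}F_i(R_i\,\cdot),\qquad g_i=R_i^{-2}G_i(R_i\,\cdot),\qquad \eps_i=|f_i-g_i|(x_i/R_i).
\end{equation*}
Since $R_i\geq1$, the functions $f_i,g_i\in\F_\alpha$ still satisfy \eqref{eq_close} with $\delta=1/i$. In particular, they converge locally uniformly to $f_\infty$, and $0<\eps_i\leq1/i$. By the choice of $x_i$, the function $w_i=(f_i-g_i)/\eps_i$ satisfies
\begin{equation}\label{eq_normalized}
|w_i(x)|\leq\max(R_i^{-1},|x|)^{5/2},\qquad |w_i(x_i/R_i)|=1.
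\end{equation}
By Proposition \ref{prop_difference} (limits of differences), a subsequence of $w_i$ converges locally uniformly on $\R^{n+1}$ to $w=q-(\Delta q)f_\infty$, where $\deg q\leq2$. The points $x_i/R_i$ lie in the closed unit ball, so $w\neq0$, and hence $q\neq0$.

After passing to a further subsequence, $R_i\to R\in[1,\infty]$. If $R=\infty$, then \eqref{eq_normalized} gives $|q(x')|\leq|x'|^{5/2}$ on $\R^k$, which forces $q=0$. If $R<\infty$, then for every $z\in Z$ we have $q(z/R)=\lim_iw_i(z/R_i)=0$, and again $q=0$ by the assumption on $Z$. Both cases are impossible, so the theorem holds.
\end{proof}

\section{Uniqueness}\label{sec_uniqueness}

To finish, we put two symmetric ovals into a position where Theorem \ref{thm_rigidity} (rigidity) applies.

\begin{proof}[Proof of Theorem \ref{thm_uniqueness}]
Let $f$ and $g$ be the arrival functions of the two ovals, and choose $\alpha>0$ with $f,g\in\F_\alpha$. The extinction points are fixed by the symmetry group. So after time-shifts, and translations along the axis if $k=1$, both flows become extinct at the origin at time $0$. Let $Z=\{0\}\cup S^{k-1}\subset\R^k$. Every line through the origin meets $Z$ in three points, so no nonzero polynomial of degree at most two vanishes on $Z$. Let $\delta>0$ be the corresponding constant from Theorem \ref{thm_rigidity}.

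For $t<0$, the intersection of $K_t=\{f\leq|t|\}$ with the axis is a $k$-dimensional ball, by convexity and symmetry. Denote its center by $c(t)$ and its radius by $d(t)$.\footnote{For $k\geq2$ we simply have $c(t)=0$. For $k=1$ the ball is an interval, and the center is needed since no reflection symmetry is assumed.} The origin is an interior point of the convex set $K_t$. Hence $|c(t)|<d(t)$, the point $c(t)$ is interior to $K_t$, and $M_t$ is transversal to the rays from the origin, so that $c$ and $d$ are continuous. By (F1) we have $d(t)\to\infty$ as $t\to-\infty$. Define
\begin{equation*}
f^t(x)=\frac{f(c(t)+d(t)x)-f(c(t))}{d(t)^2}.
\end{equation*}
This is an $\SO(n+1-k)$-invariant element of $\F_\alpha$, and
\begin{equation}\label{eq_values}
f^t(0)=0,\qquad f^t\equiv a_f(t):=\frac{|t|-f(c(t))}{d(t)^2}>0\quad\text{on }S^{k-1}.
\end{equation}

By Lemma \ref{lem_blowdown} (blowdown), for every $\eta>0$ there is a $C_\eta<\infty$ such that $|f-f_\infty|\leq\eta|x|^2+C_\eta$. Since $f_\infty$ is homogeneous of degree two and invariant under translations along the axis, and since $|c(t)|<d(t)$, this yields
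\begin{equation*}
|f^t(x)-f_\infty(x)|\leq\eta(1+|x|)^2+\eta+2C_\eta\,d(t)^{-2}.
\end{equation*}
As $\eta$ is arbitrary, we conclude that
\begin{equation*}
\lim_{t\to-\infty}\,\sup_{x\in\R^{n+1}}\frac{|f^t(x)-f_\infty(x)|}{\max(1,|x|)^2}=0,\qquad\text{and in particular}\quad\lim_{t\to-\infty}a_f(t)=0.
\end{equation*}
The same holds for the analogous quantities $g^t$ and $a_g(t)$. So there is a $t_\ast<0$ such that $f^{t_1}$ and $g^{t_2}$ satisfy \eqref{eq_close} whenever $t_1,t_2\leq t_\ast$.

On $(-\infty,t_\ast]$ the functions $a_f$ and $a_g$ are positive and continuous, and they tend to zero at $-\infty$. By the intermediate value theorem, there are $t_1,t_2\leq t_\ast$ with $a_f(t_1)=a_g(t_2)$. Then $f^{t_1}=g^{t_2}$ on $Z$ by \eqref{eq_values}, and Theorem \ref{thm_rigidity} gives $f^{t_1}=g^{t_2}$ everywhere. Thus $g(x)=\lambda^{-2}f(\lambda x+b)+\beta$ for some $\lambda>0$, $b\in\R^k$ and $\beta\in\R$. Both $f$ and $g$ attain their minimum value $0$ exactly at the origin, so $b=0$ and $\beta=0$. The two ovals therefore differ by a parabolic dilation.
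\end{proof}

\end{document}
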